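# The Kesten–Stigum strong law needs only an ergodic spine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a supercritical branching particle system or superprocess on a general type space. We prove that if its normalised mean semigroup converges pointwise, then the normalised population converges almost surely. No rate of convergence, no uniformity in the starting point and no moment beyond the first are needed. This proves the Engländer–Winter conjecture for superdiffusions, gives the strong law for every supercritical product-critical branching diffusion, and answers a question of André and Duchamps. We characterise when the limit is nonzero, and for Harris recurrent spines we treat all integrable test functions. Finally we settle the growth conjecture of Kyprianou and Palau for continuous-state branching processes with countably many types.

## 1. Introduction

The Kesten–Stigum theorem [KS] says that a supercritical branching process with finitely many types, divided by its mean growth rate, converges almost surely to a random multiple of the left Perron vector. Kyprianou and Palau [KP] conjectured an analogue for continuous-state branching processes with countably many types. Their conjecture is one case of a general question: *with infinitely many types, does convergence of the mean force almost sure convergence?* We show that it does.

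### 1.1 Setting

Let $E$ be a Borel subset of a Polish space and let $h:E\to(0,\infty)$ be measurable. Write $\mu(g)=\int g\,d\mu$. The state space $\mathcal M$ is one of the following:

* all measures with $\mu(h)<\infty$ (the *continuous-state case*);
* all countable sums of unit atoms with $\mu(h)<\infty$ (the *particle case*).

One may also require $\mu(E)<\infty$; nothing below changes.

Time is $\{0,1,2,\dots\}$ or $[0,\infty)$. A *branching process* is a time-homogeneous Markov process $(X_t,\mathcal F_t,\mathbf P_\mu)$ on $\mathcal M$ such that, for measurable $g\ge0$ with $g/h$ bounded,
$$\mathbf E_\mu e^{-X_t(g)}=e^{-\mu(V_tg)},\qquad V_tg(x)=-\log \mathbf E_x e^{-X_t(g)}. \tag{1}$$
Here $\mathbf P_x=\mathbf P_{\delta_x}$. By (1), the process started from $\mu_1+\mu_2$ is a sum of independent copies started from $\mu_1$ and $\mu_2$. Branching may be non-local.

We assume that $h$ is an eigenfunction of the mean semigroup and that the process is supercritical:
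$$\mathbf E_xX_t(h)=e^{\lambda t}h(x),\qquad \lambda>0 .$$
Define
$$Y_t(f)=e^{-\lambda t}X_t(hf),\qquad W_t=Y_t(1),\qquad P_tf(x)=\mathbf E_xY_t(f)/h(x).$$
Differentiating (1) gives $\mathbf E[Y_{t+u}(f)\mid\mathcal F_t]=Y_t(P_uf)$. Hence $W_t$ is a nonnegative martingale, with limit $W$, and $P_t$ is a Markov semigroup. The corresponding Markov process $(\xi_t,\mathbb P_x)$ is the *spine*. Our main hypothesis is that the normalised mean converges.

**(E)** There is a probability measure $\pi$ such that $P_tf(x)\to\pi(f)$ for every $x$ and every bounded measurable $f$.

The left eigenmeasure is then $\tilde h=\pi/h$. To take limits along all real times we need some path regularity.

**(R)** The spine has a right-continuous version. There are continuous functions $0\le\chi_k\uparrow1$ such that, almost surely, $t\mapsto Y_t(\chi_kf)$ is right-continuous for all $k$ and all bounded continuous $f$.

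When $h$ is continuous, the second part of (R) holds if $X$ is weakly right-continuous (take $\chi_k=1\wedge k/h$). It also holds if $E$ is locally compact and $X$ is vaguely right-continuous.

### 1.2 Previous results

The general strong laws known so far all require more than (E).

* Asmussen and Hering [AH] assume convergence of the mean semigroup uniformly in the starting point.
* Bansaye, Berah and Cloez [BBC] have the most general result for particle systems. They assume convergence in a weighted total variation norm at a rate $a_n$ with $\sum a_n/n<\infty$, and a weighted uniform $L\log L$ bound.
* For branching diffusions, Engländer, Harris and Kyprianou [EHK] assume $p$-th moment conditions with $p>1$, a bound on the spread of the population, and uniform mixing over the region it reaches.
* For product-critical superdiffusions, Engländer and Winter [EW] proved convergence in probability and conjectured almost sure convergence (their Conjecture 1). Liu, Ren and Song [LRS] proved a strong law under intrinsic ultracontractivity. Eckhoff, Kyprianou and Winkel [EKW] proved one under moment conditions, assuming the strong law for an embedded particle system. Chen, Ren and Yang [CRY] extended this to symmetric motions with a spectral gap.
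* For non-local superprocesses, Palau and Yang [PY] assume $p$-th moments and uniform convergence of the spine's transition density. Kyprianou, Palau and Ren [KPR] proved the conjecture of [KP] for finitely many types.
* For positive recurrent Galton–Watson processes with countably many types, André and Duchamps [AD] found the sharp condition for $W\not\equiv0$ and proved convergence in probability. They obtained almost sure convergence under a variance or entropy-type condition, and left open whether it always holds.

### 1.3 New results

**Theorem 1 (strong law).**

(a) Assume (E). For every $\mu\in\mathcal M$, every time step $\delta>0$ and every bounded measurable $f$,
$$Y_{n\delta}(f)\longrightarrow W\pi(f)\qquad \mathbf P_\mu\text{-a.s.}$$

(b) In continuous time, assume (E) and (R). For every $\mu\in\mathcal M$, $\mathbf P_\mu$-almost surely, $Y_t\to W\pi$ weakly as $t\to\infty$. Thus
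$$e^{-\lambda t}X_t(g)\longrightarrow W\tilde h(g)$$
simultaneously for all measurable $g$ such that $g/h$ is bounded and $\pi$-a.e. continuous.

(c) In discrete time, assume only that $\pi$ is an ergodic invariant probability for the spine. If $f$ is bounded and $P_nf\to\pi(f)$ $\pi$-a.e., then $Y_n(f)\to W\pi(f)$ $\mathbf P_x$-a.s. for $\pi$-a.e. $x$.

The hypothesis cannot be weakened. If $\mathbf E_xW=h(x)$, then $(Y_t(f))_t$ is uniformly integrable, so $Y_t(f)\to W\pi(f)$ implies $P_tf(x)\to\pi(f)$.

**Corollary A.** Let $\mathcal L$ be an elliptic operator on a domain $D\subseteq\mathbb R^d$. Let $X$ be a superdiffusion as in [EW] or [EKW], or a branching diffusion as in [EHK], in its vaguely right-continuous version, with mean semigroup generated by $\mathcal L+\beta$. Suppose that the generalised principal eigenvalue $\lambda$ lies in $(0,\infty)$. Suppose also that $\mathcal L+\beta-\lambda$ is product-critical: it is critical, and its ground state $h$ and adjoint ground state $\tilde h$ can be normalised by $\int h\tilde h\,dx=1$. If $\mu(h)<\infty$, then
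$$e^{-\lambda t}X_t(dx)\longrightarrow W\,\tilde h(x)\,dx\quad\text{vaguely, }\mathbf P_\mu\text{-a.s.}$$

Indeed, the spine is the $h$-transformed diffusion. It is positive recurrent with invariant density $h\tilde h$ and satisfies (E) [Pi, §4.9], so Theorem 1(b) applies. This proves the Engländer–Winter conjecture. It also removes Assumptions 1, 3 and 4 from the almost sure statement of [EKW], and the moment, spread and mixing conditions from that of [EHK].

**Corollary B.** Let $Z_n$ be a countable-type Galton–Watson process whose mean matrix is irreducible, aperiodic and positive recurrent, with Perron value $\rho\in(1,\infty)$. If $Z_0(h)<\infty$, then $\sum_i h(i)\,|\rho^{-n}Z_n(i)-W\tilde h(i)|\to0$ almost surely.

This follows from Theorem 1(a) and Scheffé's lemma. It answers the question of [AD].

We next decide when $W$ is nonzero. Under $\mathbf P_\mu$, the measure $X_1$ equals $\int\mu(dx)A(x,\cdot)$ plus a sum of random measures, which we call *broods*.

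* In the particle case $A=0$, and each particle $x$ independently has one brood, with law $L(x,\cdot)=\mathbf P_x(X_1\in\cdot)$.
* In the continuous-state case the broods form a Poisson process of intensity $\int\mu(dx)L(x,\cdot)$. This is the Lévy–Khintchine representation $V_1g(x)=A(x,g)+\int(1-e^{-\nu(g)})L(x,d\nu)$; see [Li, Chapters 1–2].

Mark each step of the spine with the $h$-mass $B_n$ of the brood containing it. Formally, $(\xi_n,B_n)$ is the Markov chain whose transition from $\xi_0=x$ is
$$\mathbb E_xF(\xi_1,B_1)=\frac{e^{-\lambda}}{h(x)}\Big[\int A(x,dy)h(y)F(y,0)+\int L(x,d\nu)\int\nu(dy)h(y)F(y,\nu(h))\Big].$$

**Theorem 2 (nondegeneracy).** Assume (E). Either $W=0$ almost surely under every $\mathbf P_\mu$, or $\mathbf E_\mu W=\mu(h)$ for every $\mu$. The second alternative holds if and only if $n^{-1}\log^+B_n\to0$ $\mathbb P_\pi$-a.s. It holds in particular if
$$\int\tilde h(dx)\,\mathbf E_x[X_1(h)\log^+X_1(h)]<\infty .$$

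In the second alternative we call $W$ *nondegenerate*. Theorem 2 follows the line of the spine criteria of [LPP, BK, AD].

**Theorem 3 (integrable test functions and null recurrence).** Let time be discrete and let the spine be aperiodic and Harris recurrent, with finite or infinite invariant measure $\pi$. For each $f\in L^1(\pi)$ there is a set $E_f$ of full $\pi$-measure such that, for every $\mu\in\mathcal M$ supported on finitely many points of $E_f$,
$$Y_n(f)\longrightarrow W\,\pi(f)/\pi(E)\qquad\mathbf P_\mu\text{-a.s.}$$
The limit is read as $0$ if $\pi(E)=\infty$.

Under their stronger hypotheses, [AH] and [BBC] treat classes of unbounded $f$ from every starting point. Theorem 3 treats every integrable $f$ from almost every starting point.

Theorem 4, stated in Section 6, settles the conjecture of [KP].

**The idea.** Following [AH], strong laws are usually proved by conditioning the population at time $n$ on the population at a deterministic earlier time. One must then control where that earlier population is, and the extra hypotheses serve this purpose. We let the earlier time depend on the sample path. Birkhoff's theorem for the spine shows that, for all large $n$, there is *some* $m\ge n^{1/3}$ before $n$ at which most of the weighted population lies in a fixed good set. A lower-deviation bound, doubly exponential in $m$, then handles all possible $m$ at once.

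Throughout, $\varphi(y)=e^{-y}-1+y$. This function is convex and nonnegative on $\mathbb R$. On $(0,\infty)$ we have $\varphi(y)\le y\wedge y^2$, the ratio $\varphi(y)/y$ increases, and $\varphi(y)/y^2$ decreases.

## 2. The strong law along lattice times

We prove Theorem 1(a) and (c) together. Rescale time so that $\delta=1$, and put $\rho=e^\lambda$ and $P=P_1$.

In case (a) let $X_0=\mu\neq0$. In case (c) let $X_0=\delta_x$, where $x$ is random with law proportional to $(1\wedge h^{-1})\pi$. In both cases $\mathbf EY_0$ is a finite measure. Let $\mathbb P$ be the law of the spine started from its normalisation. For every bounded measurable $g$,
$$\frac1n\sum_{k<n}g(\xi_k)\to\pi(g)\qquad\mathbb P\text{-a.s.}\tag{2}$$
In case (c) this is Birkhoff's theorem, since $\mathbf EY_0\ll\pi$. Under (E), $\pi$ is invariant and ergodic, and bounded harmonic functions are constant. The $\mathbb P_x$-probability of the event in (2) is harmonic in $x$ and equals $1$ for $\pi$-a.e. $x$, hence for all $x$.

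The first lemma transfers almost sure statements from the spine to the population. A related principle is due to Harris and Roberts [HR].

**Lemma 1.** Let $g_n$ be uniformly bounded measurable functions with $g_n(\xi_n)\to a$ $\mathbb P$-a.s., where $a$ is a constant. Then $Y_n(g_n)\to aW$ a.s.

*Proof.* Put $u_n(x)=\mathbb E_x\sup_{k\ge0}|g_{n+k}(\xi_k)-a|$. Then $u_n\ge|g_n-a|$ and $Pu_{n+1}\le u_n$. So $Y_n(u_n)$ is a nonnegative supermartingale. Its mean is $\mathbf EW_0\cdot\mathbb E\sup_{k\ge n}|g_k(\xi_k)-a|$, which tends to $0$. Hence $Y_n(u_n)\to0$ a.s. ∎

**Lemma 2 (good times exist).** For measurable $0\le g\le1$, almost surely
$$\limsup_{J\to\infty}\ \min_{2^J\le m<4^J}Y_m(g)\le W\pi(g).$$

*Proof.* Let $g_n=\frac1n\sum_{k<n}P^kg$. Then
$$g_n(\xi_n)=\mathbb E\Big[\frac1n\sum_{k=n}^{2n-1}g(\xi_k)\ \Big|\ \xi_0,\dots,\xi_n\Big].$$
By (2), the bounded variable inside tends to $\pi(g)$ a.s. Hunt's lemma (dominated convergence for conditional expectations along a filtration) gives $g_n(\xi_n)\to\pi(g)$ a.s. By Lemma 1, $Y_n(g_n)\to W\pi(g)$ a.s.

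Let $H_j=\min_{2^j\le m<2^{j+1}}Y_m(g)$. A minimum is at most an average, so
$$\mathbf E[H_j\mid\mathcal F_{2^j}]\le Y_{2^j}(g_{2^j}).$$
For each integer $C$, the variables $H_j\wedge C-\mathbf E[H_j\wedge C\mid\mathcal F_{2^j}]$ are bounded martingale differences, so their Cesàro means tend to $0$ a.s. Therefore
$$\limsup_{J\to\infty}\frac1J\sum_{j=J}^{2J-1}(H_j\wedge C)\le W\pi(g)\quad\text{a.s.}$$
On each sample path take $C\ge\sup_nW_n$, and again bound the minimum by the average. ∎

**The mean of $W$.** Let $w_\theta(x)=-\log\mathbf E_xe^{-\theta W}$ and $\gamma(x)=\mathbf E_xW/h(x)\in[0,1]$. Jensen's inequality gives $V_n(\theta\rho^{-n}h)\le\theta h$. So (1) and dominated convergence give $\mathbf E_\mu e^{-\theta W}=e^{-\mu(w_\theta)}$. Letting $\theta\downarrow0$ yields $\mathbf E_\mu W=\mu(h\gamma)$. By the Markov property and Lévy's theorem,
$$Y_n(\gamma)=\mathbf E[W\mid\mathcal F_n]\to W\quad\text{a.s.}\tag{3}$$
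Lemma 2 now gives $W\le W\pi(\gamma)$. So either $W=0$ a.s., or $\gamma=1$ $\pi$-a.e.

Taking expectations in (3) shows $P\gamma=\gamma$. Under (E), $\gamma$ is therefore constant, and equal to $0$ or $1$. This proves the dichotomy in Theorem 2.

If $W=0$ a.s., Theorem 1(a) and (c) are trivial, since $|Y_n(f)|\le\|f\|_\infty W_n$. So assume $\gamma=1$ $\pi$-a.e.

**A Laplace bound.** Define
$$\Delta_\theta(x)=\sup_t\frac{\mathbf E_x\varphi(\theta W_t)}{\theta h(x)}.$$
The expectation is nondecreasing in $t$, so the supremum may be taken over integers. If $\gamma(x)=1$, then $(W_n)$ is uniformly integrable under $\mathbf P_x$. For every $R$ we have
$$\Delta_\theta(x)\le\theta R+\sup_n\mathbf E_x[W_n;W_n>R]/h(x),$$
and hence $\Delta_\theta(x)\downarrow0$ as $\theta\downarrow0$.

For $0\le f\le1$,
$$-\log\mathbf E_xe^{-\theta Y_t(f)}\ \ge\ \mathbf E_x\big[1-e^{-\theta Y_t(f)}\big]\ \ge\ \theta h(x)\big(P_tf(x)-\Delta_\theta(x)\big).$$
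The left side is also nonnegative. So by (1), for every measurable set $F$,
$$\mathbf E_\mu e^{-\theta Y_t(f)}\le\exp\Big(-\theta\int_F(P_tf-\Delta_\theta)\,h\,d\mu\Big).\tag{4}$$

**Proof of Theorem 1(a) and (c).** We may assume $0\le f\le1$. It suffices to prove $\liminf Y_n(f)\ge W\pi(f)$, because the same bound for $1-f$ and the convergence $W_n\to W$ then give the upper bound.

We may assume $\pi(f)>0$. Fix $0<\varepsilon<\pi(f)/2$. Choose $\theta>0$ and $K\ge1$ so that the set
$$F=\Big\{x:\ \Delta_\theta(x)\le\varepsilon,\ \ \inf_{k\ge K}P^kf(x)\ge\pi(f)-\varepsilon\Big\}$$
has $\pi(F^c)\le\varepsilon$. For $n\ge m+K$, the Markov property and (4) give
$$\mathbf E\big[e^{-\theta\rho^mY_n(f)}\mid\mathcal F_m\big]\le\exp\big(-\theta\rho^m(\pi(f)-2\varepsilon)Y_m(F)\big).$$
By Markov's inequality, the bound
$$Y_n(f)>(\pi(f)-2\varepsilon)\,Y_m(F)-\varepsilon\tag{5}$$
fails with probability at most $e^{-\varepsilon\theta\rho^m}$. Since $\rho>1$, we have $\sum_mm^3e^{-\varepsilon\theta\rho^m}<\infty$. So almost surely, for all large $m$, (5) holds for *every* $n$ with $m+K\le n\le m^3$.

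Given a large $n$, let $J$ be the largest integer with $4^J\le n-K$. Let $m(n)$ minimise $Y_m(F^c)$ over $2^J\le m<4^J$. Then
$$m(n)+K\le n<4^{J+1}+K\le8^J\le m(n)^3 ,$$
so (5) holds with $m=m(n)$. Lemma 2 gives $\liminf_nY_{m(n)}(F)\ge(1-\varepsilon)W$. Hence
$$\liminf_nY_n(f)\ge(\pi(f)-2\varepsilon)(1-\varepsilon)W-\varepsilon\quad\text{a.s.}$$
Let $\varepsilon\downarrow0$. ∎

## 3. Continuous time

We prove Theorem 1(b). Until the last paragraph of this section, all times are rational. If $W=0$ a.s., convergence along rational times is trivial. So suppose $\gamma\equiv1$, in which case $\Delta_\theta\downarrow0$ everywhere.

Fix an open set $U$ and $0<\varepsilon<1/5$. Choose $\eta>0$ with $e^\eta-1\le\varepsilon\varphi(-\varepsilon)$. For rational $\delta>0$ and $R>0$ put
$$u_t(x)=\mathbb P_x(\xi_q\notin U\text{ for some rational }q\in[0,t]),\qquad F=\{u_\delta\le\varepsilon^2,\ h\le R,\ \Delta_{1/R}\le\eta\}.$$
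The spine is right-continuous, so $\pi(F)\to\pi(U)$ as $\delta\downarrow0$ and $R\uparrow\infty$. Let $I=\inf_{t\le\delta}Y_t(U)$.

**Step 1: a population of fixed size.** Let $\nu\in\mathcal M$ be carried by $F$, with $a=\nu(h)\in[R,2R]$. The process $Y_t(u_{\delta-t})$, $t\le\delta$, is a nonnegative supermartingale. It dominates $Y_t(U^c)$, and its initial value is at most $\varepsilon^2a$. Hence
$$\mathbf P_\nu\Big(\sup_{t\le\delta}Y_t(U^c)>\varepsilon a\Big)\le\varepsilon .$$
By (4), $\mathbf E_\nu e^{-W_\delta/a}\le e^{-1+\eta}$, which says that $\mathbf E_\nu\varphi(W_\delta/a-1)\le e^\eta-1$. Doob's inequality for the submartingale $\varphi(W_t/a-1)$ gives
$$\mathbf P_\nu\Big(\inf_{t\le\delta}W_t<(1-\varepsilon)a\Big)\le\varepsilon .$$
So $I\ge(1-2\varepsilon)a$ with probability at least $1-2\varepsilon$. Call this event a success.

**Step 2: a large population.** Let $\mu\in\mathcal M$ have $b=\mu(h\mathbf 1_F)>R$. Since $h\le R$ on $F$, we can split off from $\mu|_F$ finitely many elements of $\mathcal M$, each with $h$-mass in $[R,2R]$, whose total $h$-mass is $b'\ge b-R$.

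These pieces evolve independently. The total $h$-mass of the successful pieces has mean at least $(1-2\varepsilon)b'$ and variance at most $2Rb'$. By Chebyshev's inequality it is at least $(1-3\varepsilon)b'$, except with probability at most $2R/(\varepsilon^2b')$. Since $I$ is superadditive over the pieces,
$$\mathbf P_\mu\big(I<(1-5\varepsilon)(b-R)\big)\le\frac{2R}{\varepsilon^2(b-R)}.\tag{6}$$

**Step 3: all rational times.** By Theorem 1(a), $e^{-\lambda n\delta}X_{n\delta}(h\mathbf 1_F)\to W\pi(F)$ a.s. Apply (6) with $\mu=X_{n\delta}$. On $\{W\pi(F)>0\}$ the bounds are summable over large $n$. The conditional Borel–Cantelli lemma gives
$$\liminf_{t\to\infty}Y_t(U)\ge(1-5\varepsilon)W\pi(F)\quad\text{a.s.}$$
Let $\delta\downarrow0$ and $R\uparrow\infty$, and then $\varepsilon\downarrow0$. We get $\liminf Y_t(U)\ge W\pi(U)$ a.s.

This holds simultaneously for all finite unions of sets from a countable base, and hence for all open sets. Since $W_t\to W$, the portmanteau theorem gives $Y_t\to W\pi$ weakly along rational times.

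**Real times.** By (R), $Y_t(\chi_kf)\to W\pi(\chi_kf)$ along real times, for all $k$ and all bounded continuous $f$. Hence $\liminf Y_t(f)\ge W\pi(f)$ when $f\ge0$. Also $W_t=\sup_kY_t(\chi_k)\le\sup_{q>t,\,q\in\mathbb Q}W_q$, so $W_t\to W$ along real times. Applying the lower bound to $\|f\|_\infty-f$ completes the proof. ∎

## 4. Proof of Theorem 2

The dichotomy was proved in Section 2. Put $\rho=e^\lambda$.

**Sufficiency.** We have $-\log y\ge1-y$ and $1-e^{-y}\ge ye^{-y}$. So in both the particle and the continuous-state case,
$$V_1g(x)\ge A(x,g)+\int\nu(g)e^{-\nu(g)}L(x,d\nu).$$
For $0\le f\le1$ this gives
$$V_1(\rho^{-n}hf)(x)\ge\rho^{-(n-1)}h(x)\,\mathbb E_x\big[f(\xi_1)e^{-\rho^{-n}B_1}\big].$$
Iterate this, using $V_N=V_1\circ\dots\circ V_1$ and the monotonicity of $V_1$. We obtain
$$w_1(x)=\lim_NV_N(\rho^{-N}h)(x)\ge h(x)\,\mathbb E_x\exp\Big(-\sum_{n\ge1}\rho^{-n}B_n\Big).$$
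If $n^{-1}\log^+B_n\to0$ $\mathbb P_\pi$-a.s., the right side is positive for $\pi$-a.e. $x$. So $W$ is nondegenerate.

**Necessity.** On $\{W_n\le R\}$, every brood $\nu$ born at time $n$ has $\nu(h)\le R\rho^n$. So for bounded $f\ge0$,
$$\mathbf E\big[Y_n(f)\mathbf 1_{\{W_n\le R\}}\mid\mathcal F_{n-1}\big]\le Y_{n-1}(f'),\qquad f'(y)=\mathbb E_y[f(\xi_1);B_1\le R\rho^n].$$
By induction,
$$\mathbf E_x\Big[W_n;\max_{k\le n}W_k\le R\Big]\le h(x)\,\mathbb P_x(B_k\le R\rho^k\text{ for all }k\le n).$$
Let $n\to\infty$, using Fatou's lemma, and then let $R\to\infty$. This gives $\gamma(x)\le\mathbb P_x(\sup_n\rho^{-n}B_n<\infty)$.

Suppose $W$ is nondegenerate. We finish with a proof of the relevant case of Tanny's zero–one law [Ta]. Under $\mathbb P_\pi$ the sequence
$$S_n=\sup_{k\ge0}\,(\log^+B_{n+k}-\lambda k)$$
is finite and stationary, and $S_{n+1}-S_n\le\lambda$. Birkhoff's theorem for the nonnegative stationary sequence $\lambda-(S_{n+1}-S_n)$ shows that $S_n/n$ has an almost sure limit. By stationarity $S_n/n\to0$ in probability, so that limit is $0$. Since $\log^+B_n\le S_n$, the criterion follows.

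**The $L\log L$ condition.** The function $y\log^+y$ is superadditive, so
$$\mathbb E_\pi\log^+B_1\le\rho^{-1}\int\tilde h(dx)\,\mathbf E_x[X_1(h)\log^+X_1(h)].$$
If this is finite, the Borel–Cantelli lemma gives $n^{-1}\log^+B_n\to0$. ∎

## 5. Proof of Theorem 3

We decompose the population at regeneration times, in the spirit of Nerman [Ne]. We then apply the Erdős–Feller–Pollard argument [EFP] to each sample path.

### 5.1 A first-moment lemma

For a nonnegative sequence $z=(z(k))_{k\ge0}$ write $\|z\|=\sum_kz(k)$. Call a family $(Q_\mu)_{\mu\in\mathcal M}$ of laws of such sequences *additive* if, as in (1), the log-Laplace functional of $Q_\mu$ is the $\mu$-integral of that of $Q_{\delta_x}$.

**Lemma 3.** Let $\rho>1$, let $(Q_\mu)$ be additive and let $(\mathcal G_m)$ be a filtration. Let $\mu_m\in\mathcal M$ be $\mathcal G_m$-measurable. Let $Z_m$ be $\mathcal G_{m+1}$-measurable, with conditional law $Q_{\mu_m}$ given $\mathcal G_m$. Suppose that some measure $\kappa$ satisfies
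$$\mathbf E\mu_m\le\rho^m\kappa\ \text{ for all }m,\qquad\int\kappa(dx)\int\|z\|\,Q_{\delta_x}(dz)<\infty .$$
Then almost surely
$$\limsup_{n\to\infty}\sum_{m\le n}\rho^{-m}\big(Z_m(n-m)-\mathbf E[Z_m(n-m)\mid\mathcal G_m]\big)\le0 .$$

*Proof.* As with broods, given $\mathcal G_m$ the sequence $Z_m$ is a deterministic nonnegative term plus a sum of points with intensity $\int\mu_m(dx)N(x,dz)$. The points are either independent, one for each particle, or Poisson. We realise them on an extended probability space, conditionally independently given $(\mu_m,Z_m)$, and include them in $\mathcal G_{m+1}$. The measure $\bar N=\int\kappa(dx)N(x,\cdot)$ satisfies $\int\|z\|\,d\bar N<\infty$.

Call a point $z$ of $Z_m$ *large* if $\|z\|>\rho^m$. The expected total number of large points is at most
$$\sum_m\rho^m\bar N(\|z\|>\rho^m)\le\frac{\rho}{\rho-1}\int\|z\|\,d\bar N<\infty .$$
Each large point is a summable sequence, so its contribution $\rho^{-m}z(n-m)$ tends to $0$ as $n\to\infty$.

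Let $Z'_m$ be $Z_m$ with its large points removed, and let $D_n$ be the sum in the statement with $Z'$ in place of $Z$. The terms of $D_n$ are orthogonal, so
$$\sum_n\mathbf ED_n^2\le\sum_m\rho^{-m}\int_{\|z\|\le\rho^m}\sum_kz(k)^2\,d\bar N\le\frac{\rho}{\rho-1}\int\|z\|\,d\bar N<\infty .$$
Hence $D_n\to0$ a.s. Removing points only decreases the conditional means, so the lemma follows. ∎

### 5.2 Regeneration

We use the following standard facts about an aperiodic Harris recurrent kernel $P$ [Nu, Chapters 2–5]. There are an integer $r\ge1$, a function $0\le s\le1$ and a probability measure $\omega$ with the following properties:

* $P^r(x,\cdot)\ge s(x)\omega$ for all $x$;
* $\omega(s)>0$, and $\omega P^ls>0$ for all large $l$;
* with $\tilde P=P^r-s\otimes\omega$ and $G=\sum_{k\ge0}\tilde P^k$,
$$Gs=1,\qquad0<\pi(s)<\infty,\qquad\pi=\pi(s)\,\omega G .$$

Moreover, if $\pi$ is finite then (E) holds with $\pi/\pi(E)$.

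We may assume $f\ge0$. The lower bound in Theorem 3 is trivial if $\pi(E)=\infty$. Otherwise it follows from Theorem 1(a) applied to $f\wedge C$. For the upper bound we prove the following.

**Claim.** If $r=1$ and $\mu(hGf)<\infty$, then $\limsup_n Y_n(f)\le W\pi(f)/\pi(E)$ $\mathbf P_\mu$-a.s.

The Claim suffices, for the following reason. We have $\omega Gf=\pi(f)/\pi(s)<\infty$ and $P^rGf\le Gf+\omega Gf$. Hence $\omega P^{rk}Gf<\infty$ for all $k$. For all large $l$, the measure $\omega P^l$ dominates a positive multiple of $\omega$. Choosing $l$ so that $r$ divides $l+j$ gives $\omega P^jGf<\infty$ for every $j\geq 0$. Since $\pi=\pi(s)\omega G$, the set
$$E_f=\{x:\ P^jGf(x)<\infty\text{ for }0\le j<r\}$$
has full measure. If $\mu$ is finitely supported in $E_f$, then $X_j(hGf)<\infty$ a.s. for $j<r$. Now apply the Claim to each process $(X_{j+rn})_{n\ge0}$, conditionally on $X_j$.

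### 5.3 Proof of the Claim

**Clans.** Choose a measurable function $0\le\alpha\le1$ with $\alpha(x,y)P(x,dy)=s(x)\omega(dy)$. We declare some offspring *fresh*.

* In the particle case, each child of type $y$ of a parent of type $x$ is fresh with probability $\alpha(x,y)$, independently.
* In the continuous-state case, label each brood by its parent's type, so that the pairs $(x,\nu)$ are Poisson with intensity $\mu(dx)L(x,d\nu)$. A fraction $\alpha(x,y)$ of the mass $\nu(dy)$, and of the mass $A(x,dy)$, is fresh.

Include these marks in $\mathcal F_m$. For $m\ge1$ let $R_m$ be the fresh part of $X_m$, and put $z_m=Y_m(s)$. Then
$$\mathbf E[\rho^{-m}hR_m\mid\mathcal F_{m-1}]=z_{m-1}\,\omega.\tag{7}$$

*Clan $m$* consists of $R_m$ and its descendants along lines with no further fresh birth. Clan $0$ is defined in the same way from $X_0$. Let $C_{m,k}$ be clan $m$ at time $m+k$, so that $X_n=\sum_{m\le n}C_{m,n-m}$.

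By the branching property, the process can be generated one whole clan at a time. Let $\mathcal G_m$ record the entire evolution of clans $0,\dots,m-1$, including the fresh offspring they produce. Then $R_m$ is $\mathcal G_m$-measurable. Given $\mathcal G_m$, clan $m$ is a branching process started from $R_m$, and
$$\mathbf E[\rho^{-k}C_{m,k}(hf)\mid\mathcal G_m]=R_m(h\tilde P^kf).$$

**A renewal inequality.** The contribution of clan $0$ to $Y_n(f)$ tends to $0$ a.s., because its sum over $n$ has mean $\mu(hGf)<\infty$. For $m\ge1$, apply Lemma 3 with
$$\mu_m=R_m,\qquad Z_m(k)=\rho^{-k}C_{m,k}(hf),\qquad\kappa=W_0\,\omega/h .$$
Its hypotheses hold by (7) and $\omega Gf<\infty$. We get
$$Y_n(f)\le\sum_{m=1}^n\rho^{-m}R_m(h\tilde P^{n-m}f)+o(1).$$

Next, $P^m=\tilde P^m+\sum_{j<m}P^js\otimes\omega\tilde P^{m-1-j}$. It follows that $\mathbf EX_m\le\rho^m\kappa'$, where
$$\kappa'=h^{-1}\cdot(Y_0+W_0\omega)G .$$
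Since $Gs=1$, we have $\kappa'(hs)=2W_0<\infty$. Apply Lemma 3 again, now with the filtration $(\mathcal F_m)$, the measure $\kappa'$, $\mu_m=X_m$ and $Z_m(k)=\rho^{-1}R_{m+1}(h\tilde P^kf)$. By (7), almost surely
$$Y_n(f)\le\sum_{k=0}^{n-1}z_{n-1-k}\ \omega\tilde P^kf+o(1).\tag{8}$$

The sequence $z_n\le W_n$ is bounded. Put $z^*=\limsup z_n$. Then (8) gives $\limsup Y_n(f)\le z^*\pi(f)/\pi(s)$. It remains to prove that $z^*\le W\pi(s)/\pi(E)$.

**Bounding $z^*$.** Put $s_l=\tilde P^ls$ and $p_l=\omega(s_l)$. Then $\sum_ls_l=1$, $\sum_lp_l=1$ and $p_0>0$. The proof of (8) applies to $f=s$ and gives
$$z_n\le\sum_{k<n}p_kz_{n-1-k}+o(1).$$
On a fixed sample path choose $n_j\to\infty$ with $z_{n_j}\to z^*$. Then $z^*\le p_0\liminf_jz_{n_j-1}+(1-p_0)z^*$, so $z_{n_j-1}\to z^*$. By induction, $z_{n_j-k}\to z^*$ for every $k\ge0$.

We have $Ps_l=s_{l+1}+p_ls$ and $Gs_{l+1}\le1$, so $\kappa'(hPs_l)<\infty$. Apply Lemma 3 with $\mu_m=X_m$, $Z_m(0)=\rho^{-1}X_{m+1}(hs_l)$ and $Z_m(k)=0$ for $k\ge1$. Almost surely, for each $l$,
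$$Y_{n+1}(s_l)\le Y_n(s_{l+1})+p_lz_n+o(1).$$
Induction on $l$ now gives
$$\liminf_jY_{n_j-k}(s_l)\ge z^*\sum_{i\ge l}p_i\qquad\text{for all }k\ge l .$$
Sum over $l\le k$, use $\sum_ls_l=1$, and let $k\to\infty$:
$$W\ge z^*\sum_{l\ge0}\sum_{i\ge l}p_i=z^*\,\omega G1=z^*\pi(E)/\pi(s).$$
This proves the Claim and Theorem 3. ∎

## 6. The Kyprianou–Palau conjecture

The processes of [KP] are continuous-state branching processes with values in the finite measures on $\mathbb N$. We take a weakly right-continuous version [Li, Theorem 5.12]. Their evolution equation can be written
$$\partial_tV_tg=(K-b)V_tg-\Psi(V_tg),$$
where $K_{ij}=\beta_i\big(d_i+\int u\,\mathrm n_i(du)\big)\sigma_i(j)$ and
$$\Psi(g)(i)=c_ig(i)^2+\int\varphi(ug(i))\,\ell_i(du)+\beta_i\int\varphi(u\sigma_i(g))\,\mathrm n_i(du).$$
Here $b$ is bounded, $c,\beta,d$ are bounded and nonnegative, and $\sigma_i$ is a probability measure on $\mathbb N\setminus\{i\}$. Also $\sup_i\int(u\wedge u^2)\,\ell_i(du)<\infty$ and $d_i+\int u\,\mathrm n_i(du)\le1$.

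Assume that the mean semigroup $M_t=e^{t(K-b)}$ is irreducible. Then $\lambda=\lim t^{-1}\log M_t(i,j)$ exists and does not depend on $i,j$ [Ki]. It equals $-\Lambda$ in the notation of [KP]. The conjecture of [KP] is as follows. If $\lambda>0$ and $\int_1^\infty u\log u\,(\ell_i+\mathrm n_i)(du)<\infty$ for every $i$, then $e^{-\lambda t}X_t(i)$ converges almost surely to a nontrivial limit. They also ask how the growth of the total mass compares with that of a single type.

Call $M$ *transient* if $\int_0^\infty e^{-\lambda t}M_t(i,j)\,dt<\infty$. Otherwise there are positive vectors $h,\tilde h$ with $M_th=e^{\lambda t}h$ and $\tilde hM_t=e^{\lambda t}\tilde h$ [KP, Proposition 2]. The spine is then an irreducible recurrent Markov chain with invariant measure $\pi=h\tilde h$. Its jump rates are $q_{ij}=K_{ij}h(j)/h(i)$, and its total jump rate $q_i=\lambda+b_i$ is bounded.

Call $M$ *positive recurrent* if $\pi$ is finite, and *null recurrent* otherwise. In the positive recurrent case we normalise $\pi$ to be a probability measure, and (E) and (R) hold. Put
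$$\Gamma(i,\theta)=\frac{\Psi(\theta h)(i)}{\theta h(i)},$$
which decreases to $0$ as $\theta\downarrow0$.

**Theorem 4.** Let $\lambda>0$ and let $\mu\neq0$ have finite support. No further moment condition is assumed. The following hold under $\mathbf P_\mu$.

(i) For every $i$, $e^{-\lambda t}X_t(i)$ converges almost surely. The limit is $W\tilde h(i)$ if $M$ is positive recurrent, and $0$ otherwise.

(ii) Let $M$ be positive recurrent. If $\sum_i\tilde h(i)<\infty$, then $e^{-\lambda t}X_t(\mathbb N)\to W\sum_i\tilde h(i)$ a.s. Otherwise $e^{-\lambda t}X_t(\mathbb N)\to\infty$ a.s. on $\{W>0\}$.

(iii) Let $M$ be positive recurrent. Then $W$ is nondegenerate if and only if
$$\int_0^\infty\Gamma(\xi_t,e^{-\lambda t})\,dt<\infty\qquad\mathbb P_\pi\text{-a.s.}\tag{9}$$
In that case $\{W>0\}=\{X_t(i)\not\to0\}$ a.s., for every $i$.

(iv) In all cases, $\{X_t(i)\not\to0\}$ has positive probability, and $t^{-1}\log X_t(i)\to\lambda$ a.s. on this event.

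Taking expectations shows that (9) holds if $\sum_i\pi(i)\int_0^1\Gamma(i,\theta)\,d\theta/\theta<\infty$. For finitely many types this is the $u\log u$ condition above.

So the conjectured limit always exists, and it is nontrivial exactly when $M$ is positive recurrent and (9) holds. Nontriviality can fail under the hypotheses of the conjecture. For example, index the types by $\mathbb Z$ and take $b=0$, $c=\beta=d=1$, $\ell=\mathrm n=0$ and $\sigma_i=\frac12(\delta_{i-1}+\delta_{i+1})$. Then $\lambda=1$ and $M$ is null recurrent. Part (iv) also removes the $u\log u$ hypothesis from the local extinction criterion in [KP, Theorem 2(i)].

### Interpolation between lattice times

There is $C>0$ such that $b_iz+c_iz^2+\int\varphi(uz)\,\ell_i(du)\le Cz$ for all $i$ and all $z\in[0,1]$. The non-local terms together contribute nonnegatively to $\partial_tV_tg$. So by comparison, $V_tg\ge e^{-Ct}g$ whenever $0\le g\le1$.

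For such $g$, the process $\exp(-e^{-C(T-t)}X_t(g))$, $t\le T$, is therefore a right-continuous supermartingale. Let $S\le S'$ be stopping times with values in $[T-\delta,T]$. Optional stopping and Markov's inequality give
$$\mathbf P_\mu\big(X_{S'}(g)\le e^{-C\delta}X_S(g)-y\big)\le e^{-y}.$$
We use this with $T=(n+1)\delta$ and $y=n$, together with the Borel–Cantelli lemma, in two ways.

First, for rational $a>0$, let $S'=T$ and let $S$ be the first time in $[n\delta,T]$ at which $X_t(g)>ae^{\lambda n\delta}$ (or $T$ if there is none). This gives, almost surely,
$$\limsup_{t\to\infty}e^{-\lambda t}X_t(g)\le e^{(C+\lambda)\delta}\limsup_{n\to\infty}e^{-\lambda n\delta}X_{n\delta}(g).\tag{10}$$
Second, let $S=n\delta$ and let $S'$ be the first time in $[n\delta,T]$ at which $X_t(g)<e^{-C\delta}X_{n\delta}(g)-n$ (or $T$). This gives, almost surely for all large $n$,
$$\inf_{n\delta\le t\le(n+1)\delta}X_t(g)\ge e^{-C\delta}X_{n\delta}(g)-n.\tag{11}$$

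### Proof of (i) and (ii)

The positive recurrent case of (i) is Theorem 1(b). In the null recurrent case, Theorem 3 gives $e^{-\lambda n}X_n(i)\to0$ a.s. In the transient case the same holds, because $M_{n+u}(j,i)\ge e^{-Cu}M_n(j,i)$ implies $\sum_ne^{-\lambda n}\mathbf E_\mu X_n(i)<\infty$. In both cases (10) extends the convergence to real times.

For (ii), part (i) and Fatou's lemma give the lower bound, and also the statement for $\sum\tilde h(i)=\infty$. If $\sum\tilde h(i)<\infty$, then $1/h\in L^1(\pi)$. So Theorem 3 gives the stated limit along every lattice $(n\delta)$. Apply (10) with $g=1$ and let $\delta\downarrow0$.

### Proof of (iii)

Variation of constants gives $V_tg+\int_0^tM_u\Psi(V_{t-u}g)\,du=M_tg$ for bounded $g\ge0$. By monotone convergence this extends to multiples of $h$. For $0<\theta\le1$ and $t\le T$ put
$$a^T_t=\frac{V_{T-t}(\theta e^{-\lambda T}h)}{\theta e^{-\lambda t}h}\in[0,1],\qquad\Gamma^T_t=\frac{\Psi(\theta e^{-\lambda t}h\,a^T_t)}{\theta e^{-\lambda t}h}\le\Gamma(\cdot,\theta e^{-\lambda t}).$$
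The equation becomes
$$1-a^T_t(i)=\mathbb E_i\int_0^{T-t}\Gamma^T_{t+u}(\xi_u)\,du.\tag{12}$$

*Sufficiency.* Assume (9). Then $I_\theta=\int_0^\infty\Gamma(\xi_t,\theta e^{-\lambda t})\,dt$ decreases to $0$ $\mathbb P_i$-a.s. as $\theta\downarrow0$. In (12), apply the strong Markov property at the time when this running integral reaches $1/2$. For small $\theta$ we obtain, uniformly in $T$,
$$1-a_0^T(i)\le\tfrac12+\mathbb P_i(I_\theta\ge\tfrac12)\le\tfrac34 .$$
Hence $w_\theta(i)\ge\theta h(i)/4>0$, and $W$ is nondegenerate.

*Necessity.* Let $W$ be nondegenerate and take $\theta=1$. By Jensen's inequality, as $T\to\infty$ the function $a_t^T$ decreases to $a_t=w_{e^{-\lambda t}}/(e^{-\lambda t}h)$. Define $\Gamma^\infty_t$ as above, with $a_t$ in place of $a^T_t$. By (12),
$$\mathbb E_\pi\int_0^\infty\Gamma_t^\infty(\xi_t)\,dt\le1,$$
and $a_t(\xi_t)$ is a bounded submartingale. Nondegeneracy gives $\pi(a_t)\to1$, so $a_t(\xi_t)\to1$ $\mathbb P_\pi$-a.s.

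Let $\bar a_t(i)=\sigma_i(ha_t)/\sigma_i(h)$. This is the mean value of $a_t$ at the state to which the spine jumps from $i$. We have $\varphi(ay)\ge a^2\varphi(y)$ for $a\in[0,1]$ and $y\geq 0$. Also, the non-local part of $\Gamma(i,\cdot)$ is at most $q_i$. So whenever $a_t(i)\ge1/2$,
$$\Gamma(i,e^{-\lambda t})\le4\Gamma_t^\infty(i)+q_i\mathbf 1_{\{\bar a_t(i)<1/2\}}.$$
If $\bar a_t(i)<1/2$, then a jump from $i$ at time $t$ lands in $\{a_t<3/4\}$ with probability at least $1/3$. Almost surely only finitely many jumps land in that set, so the compensator of their number is almost surely finite. Hence $\int_0^\infty q_{\xi_t}\mathbf 1_{\{\bar a_t(\xi_t)<1/2\}}\,dt<\infty$ a.s., and (9) follows.

*The survival event.* If $W$ is nondegenerate, then $w_1(i)>0$ and
$$\mathbf P_\mu(W=0\mid\mathcal F_t)\le e^{-w_1(i)X_t(i)}.$$
By Lévy's zero–one law, $X_t(i)\to0$ a.s. on $\{W=0\}$. On $\{W>0\}$, part (i) gives $X_t(i)\to\infty$.

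### Proof of (iv)

The upper bound on the growth rate follows from (i). For the lower bound, fix $0<\lambda'<\lambda$. Choose $T$ with $M_T(i,i)>R:=e^{\lambda'T}$. Then choose $\theta>0$ so small that
$$\eta:=V_T(\theta\mathbf 1_{\{i\}})(i)-\theta R>0 .$$
For every finite measure $\nu$, (1) and Markov's inequality give $\mathbf P_\nu(X_T(i)<R\nu(i))\le e^{-\eta\nu(i)}$.

Let $H=\{\liminf_te^{-\lambda't}X_t(i)>0\}$. Iterating the last bound and using (11), we get
$$\mathbf P_\nu(H)\ge p(\nu(i)),\qquad p(a)=\prod_{n\ge0}\big(1-e^{-\eta R^na}\big).$$
The function $p$ is increasing, and positive for $a>0$. By the Markov property, $\mathbf P_\mu(H\mid\mathcal F_t)\ge p(X_t(i))$. Lévy's zero–one law then gives $X_t(i)\to0$ a.s. on $H^c$. By irreducibility, $\mathbf P_\mu(H)\ge\mathbf E_\mu\, p(X_1(i))>0$. Let $\lambda'\uparrow\lambda$. ∎
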